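# Sharp mean curvature growth and Bernstein theorems for entire space-like self-shrinkers

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\mathbb R^{n+m}_m=\mathbb R^n\times\mathbb R^m$ carry the form $\langle(x,y),(x',y')\rangle=x\cdot x'-y\cdot y'$. An *entire shrinker* is a connected space-like $n$-submanifold $M$ without boundary which is closed in the Euclidean topology and satisfies
$$H=-\tfrac12F^N,$$
where $F$ is the position vector. Such an $M$ is the graph of a map $u:\mathbb R^n\to\mathbb R^m$. We write $z=\langle F,F\rangle$ and $|H|^2=-\langle H,H\rangle$, and we call $M$ *linear* if it is a linear subspace.

### Known results

Assuming $0\in M$, Liu and Xin [LX] proved that $M$ is linear if $|H|^2\le e^{\alpha z}$ with $\alpha<\frac18$. The best exponent known to us is due to Qiu and Sun [QS]. They also assume $0\in M$, and they allow
$$|H|^2\le Ce^{\alpha z},\qquad \alpha<\frac16+\frac1{6\sqrt n}.$$
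They deduce this from a lower bound for non-linear $M$:
$$\int_{\{z\le s\}}|H|^4e^{-z/4}\ge \exp\Big(\frac{s}{4\sqrt n}-o(s)\Big).$$

No growth condition is needed if the induced metric is complete (Chen–Qiu [CQ]), or for entire Lagrangian gradient graphs in null coordinates (Ding–Xin [DX]). Conditions on the Gauss map are treated in [DW, LX, QS]. Incomplete non-linear entire shrinkers do exist [Ha, HOW].

### New results

We never assume $0\in M$. The first theorem finds the exact growth threshold, including its polynomial factor.

**Theorem 1.** *On every entire shrinker, $z$ is proper and bounded below. Suppose $M$ is not linear, and put $\mathcal H(s)=\max_{\{z\le s\}}|H|$. Then the following limits exist:*
$$\lim_{s\to\infty}s^{n-1}e^{-s/4}\mathcal H(s)\in(0,\infty],\qquad \lim_{s\to\infty}e^{-s/4}\mathcal H(s)\in[0,\infty).\tag{1}$$
*Consequently, an entire shrinker is linear if*
$$|H|^2=o\big(z^{-2(n-1)}e^{z/2}\big),$$
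*and in particular if $|H|^2\le Ce^{\alpha z}$ with $\alpha<\frac12$.*

*For all $n,m\geq1$ there is a non-linear example for which the first limit in (1) is finite, and one for which the second is positive.*

The second theorem removes the growth condition from the Liu–Xin theorem for hypersurfaces of any dimension and for surfaces of any codimension.

**Theorem 2.** *Let $m=1$ or $n\le2$. An entire shrinker whose mean curvature vanishes at one point is linear. In particular, every entire shrinker through the origin is linear.*

The third theorem gives the sharp integral criterion, and two criteria that do not involve curvature.

**Theorem 3.** *For every entire shrinker, $\Phi=\int_M(2n-z)e^{-z/4}$ is finite and*
$$\lim_{s\to\infty}\frac1s\int_{\{z\le s\}}|H|^2e^{-z/4}=\frac\Phi{16}.$$
*The following are equivalent:*

1. *$M$ is linear;*
2. *$\Phi=0$;*
3. *$|x|-|u(x)|\to\infty$ as $|x|\to\infty$;*
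4. *$M=-M$.*

The examples in Theorem 1 miss the origin. For $n\ge3$ and $m\ge2$, we do not decide whether $0\in M$ alone forces linearity. However, (1) shows that $|H|^2\le Ce^{z/2}$ always holds. So Theorem 1 covers every exponent $\alpha$ for which $|H|^2\le Ce^{\alpha z}$ is a restriction.

## 2. Preliminaries

Write $|\cdot|_E$ for the Euclidean norm. Positive constants $c,C$ may depend on $M$ and change from line to line.

The Euclidean metric of $M$ is complete, and is at most twice the pull-back of the metric of $\mathbb R^n$ under the projection $M\to\mathbb R^n$. So this projection is a covering, and $M$ is an entire graph with $\|Du\|<1$. Hence
$$r(p,q)=\langle p-q,p-q\rangle^{1/2}$$
is positive for distinct $p,q\in M$, and is comparable to $|p-q|_E$ on compact sets.

Put $o=(0,u(0))$. There is $\delta>0$ with $|u(x)-u(0)|\le|x|-\delta$ for $|x|\ge1$. As in [JX, QS], this gives
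$$|F|_E\le C\big(1+r(\cdot,o)^2\big).\tag{2}$$

Let $h=|H|$, $\rho=e^{-z/4}$ and $\mathcal L=\rho^{-1}\operatorname{div}(\rho\nabla\,\cdot)=\Delta-\frac12\nabla_{F^T}$. Let $B$ be the second fundamental form. We use the following standard local identities (see [LX, CQ, QS]), in which $v$ is a constant vector:
$$\mathcal L\langle F,v\rangle=-\tfrac12\langle F,v\rangle,\quad \mathcal Lz=2n-z,\quad\nabla z=2F^T,\quad|F^T|^2=z+4h^2,\tag{3}$$
$$\nabla^\perp_XH=\tfrac12B(X,F^T),\qquad \mathcal L^\perp H=\tfrac12H-\sum_{i,j}\langle H,B_{ij}\rangle B_{ij},\tag{4}$$
$$(\operatorname{Ric}+\tfrac14\nabla^2z)(X,X)=\tfrac12|X|^2+|B(X,\cdot)|^2.\tag{5}$$

Where $h>0$, put $\nu=H/h$ and $A=-\langle B,\nu\rangle$. Then (4) gives
$$\operatorname{tr}A=h,\qquad AF^T=2\nabla h,\qquad\mathcal L\log h\ge\tfrac12+|A|^2-|\nabla\log h|^2.\tag{6}$$

If $H\equiv0$, then $F^N=0$, so $x\cdot Du=u$. A smooth function homogeneous of degree one is linear, so $M$ is linear.

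## 3. A two-point maximum principle and the properness of $z$

The next lemma replaces intrinsic distance, which is hard to use on an incomplete manifold, by $r$. It adapts the coupling and modulus-of-continuity methods of Kendall, Ishii–Lions and Andrews–Clutterbuck; see [An]. A two-point maximum principle in indefinite signature is used in [LTW].

**Lemma 4.** *Let $\omega'\ge0\ge\omega''$. If $\phi_1(p)+\phi_2(q)-\omega(r(p,q))$ has a local maximum at $(p,q)$ with $p\ne q$, then*
$$\mathcal L\phi_1(p)+\mathcal L\phi_2(q)\le2\omega''(r)-\tfrac r2\omega'(r).$$

*Proof.* Normal spaces are negative definite, so the orthogonal projection $T_pM\to T_qM$ does not decrease lengths. By singular value decomposition, there are orthonormal bases $e_i$ of $T_pM$ and $e_i'$ of $T_qM$ for which the matrix $(\langle e_i,e'_j\rangle)$ is diagonal and $\ge I$. Put $d=p-q$. Applying one orthogonal matrix to both bases, we arrange that
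$$\langle e_i,e_i'\rangle\ge1\ \text{ for all } i,\qquad\langle d,e_i\rangle=0\ \text{ for } i\ge2.$$

Consider the $n+1$ vectors $(e_1,0)$, $(0,e_1')$ and $(e_i,e_i')$, $i\ge2$. For a function $\Psi$ on $M\times M$, let $\mathcal D\Psi$ be the sum of its Hessians in these directions, minus $\frac12d\Psi(F^T(p),F^T(q))$. Let $\Gamma(\Psi)$ be the sum of the squares of its derivatives in these directions. By (3),
$$\mathcal D(r^2)=4n-r^2-4\sum_{i\ge2}\langle e_i,e_i'\rangle\le4-r^2.$$
Also
$$\Gamma(r)=r^{-2}\sum_{i=1}^n\big(\langle d,e_i\rangle^2+\langle d,e_i'\rangle^2\big)\ge2.$$
Since $\mathcal D(r^2)=2r\mathcal Dr+2\Gamma(r)$, we get $\mathcal Dr\le-r/2$. At the maximum,
$$\mathcal L\phi_1(p)+\mathcal L\phi_2(q)\le\omega'\mathcal Dr+\omega''\Gamma(r)\le2\omega''-\tfrac r2\omega'.\qquad\square$$

**Proposition 5.** *There is $c_0>0$ such that $\bar z:=z+c_0\ge1$ and $|F|_E\le C\bar z$.*

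*Proof.* By (2) and (3), the function $V=\log(1+r(\cdot,o)^2)$ is proper and satisfies $\mathcal LV\le C$. This gives a comparison principle.

$(*)$ *Let $\omega(0)=0$ and $\omega'\ge0\ge\omega''$. If $\Psi=\phi(p)-\phi(q)-\omega(r)$ is bounded above and $\operatorname{osc}\mathcal L\phi<\inf(\frac r2\omega'-2\omega'')$, then $\Psi\le0$.*

Otherwise, for small $\varepsilon>0$, the function $\Psi-\varepsilon V(p)-\varepsilon V(q)$ has a positive maximum, necessarily off the diagonal. Lemma 4 gives $\inf(\frac r2\omega'-2\omega'')\le\operatorname{osc}\mathcal L\phi+2C\varepsilon$, which is false for small $\varepsilon$.

We will use $\omega_0=\log(1+r)$, for which $\frac r2\omega_0'-2\omega_0''\ge\frac{15}{32}$.

Suppose the proposition fails. Then there are $p_j\in M$ with
$$|p_j|_E\to\infty,\qquad\limsup z(p_j)/|p_j|_E\le0,\qquad p_j/|p_j|_E\to a.$$
Put $f=-\langle F,a\rangle$. Expanding $r(p,p_j)^2$ gives
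$$2f(p)\ge\limsup_j r(p,p_j)^2/|p_j|_E.$$
Thus $f\ge0$, and $f(o)>0$ by (2). As $\mathcal Lf=-f/2$, the strong maximum principle gives $f>0$.

Let $\chi\in C_c^\infty(M)$ with $0\le\chi\le1$. Solve $\mathcal L\phi=-\chi$ on $\{|x|<R\}$ with zero boundary values. Comparison gives $0\le\phi\le C_\chi f$, with $C_\chi$ independent of $R$. Since $\phi$ takes its maximum on $\operatorname{supp}\chi$, it is bounded independently of $R$. Letting $R\to\infty$ produces a bounded solution $\phi_\chi$ on $M$. By $(*)$,
$$|\phi_\chi(p)-\phi_\chi(q)|\le3\omega_0(r(p,q)).$$

Now take $\chi_j=1$ on an exhausting sequence of compact sets. By interior estimates, $\phi_{\chi_j}-\phi_{\chi_j}(o)$ subconverges to a function $\phi$ with $\mathcal L\phi=-1$ and $|\phi(p)-\phi(q)|\le3\omega_0(r)$. Apply $(*)$ with $\omega=\varepsilon(r+\omega_0)$ and let $\varepsilon\to0$. Then $\phi$ is constant, a contradiction. $\square$

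The volume element of $M$ is at most $dx$. So, as in [QS], $\operatorname{Vol}\{z\le s\}\le Cs^n$ for $s\geq1$, and $\int\bar z^k\rho<\infty$ for all $k$.

By (3), every $s>0$ is a regular value of $z$, and the divergence theorem gives
$$\Phi(s):=\int_{\{z=s\}}|\nabla z|\rho=\int_{\{z\le s\}}(2n-z)\rho.\tag{7}$$
Thus $\Phi(s)$ is bounded and tends to $\Phi$. For $\chi\ge0$, the coarea formula reads
$$\int_{\{z>0\}}\chi(z)|\nabla z|^2\rho=\int_0^\infty\chi(s)\Phi(s)\,ds.\tag{8}$$

## 4. Proof of Theorem 1

For later use we prove (1) in a localized form.

**Proposition 6.** *Let $U$ be a non-empty union of components of $\{h>0\}$. Then (1) holds with $\mathcal H$ replaced by $\mathcal H_U(s)=\max_{\{z\le s\}}h\mathbf 1_U$.*

*Proof.* If $n=1$, then (6) says $\nabla\log h=\frac14\nabla z$. Hence $U=M$ and $h=ce^{z/4}$.

Let $n\ge2$. The function $h\mathbf 1_U$ is continuous. Fix $s_0\ge8n$ with $\mathcal H_U(s_0)>0$, and put $\ell=\log\mathcal H_U$ on $[s_0,\infty)$. By (6), $h$ has no local maximum in $U$, so the maximum defining $\mathcal H_U(s)$ is attained on $\{z=s\}$. The function $\ell$ is increasing. It is continuous because $z$ is proper and has no positive critical value.

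We will repeatedly use the following fact. If a continuous function $G$ on an interval has no interior local maximum, then $G(b)\le\max\{G(a),G(c)\}$ whenever $a<b<c$.

*Step 1: a differential inequality.* Suppose $\psi$ is smooth and $\ell-\psi$ has a local maximum at $s>s_0$. Put $y=4\psi'$. Since $\ell$ is increasing, $y(s)\ge0$.

Take a point of $U\cap\{z=s\}$ where $h=e^{\ell(s)}$. There $\log h-\psi(z)$ has a local maximum, so $\nabla\log h=\frac y2F^T$. By (6), $F^T$ is an eigenvector of $A$ with eigenvalue $yh$. Hence
$$|A|^2\ge y^2h^2+\frac{(1-y)^2h^2}{n-1},\qquad|\nabla\log h|^2=y^2h^2+\frac{sy^2}4.$$
Also $\mathcal L\log h\le\mathcal L\psi(z)=\frac y4(2n-s)+y'(s+4h^2)$. The terms $y^2h^2$ cancel in (6), leaving
$$y'(s+4h^2)\ge\frac{(1-y)^2h^2}{n-1}+\frac{sy(1-y)}4+\frac{1-ny}2.\tag{9}$$

*Step 2: a rough lower bound.* Choose $\psi$ with
$$y'=\frac{y(1-2y)}{16n},\qquad 0<y<\tfrac12.$$
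For $s\ge8n$, the right side of (9) exceeds $\frac{h^2}{4n}+\frac{sy}{16}$, and the left side does not. So $G=\ell-\psi$ has no local maximum in $(s_0,\infty)$.

Take $y(s_0)$ so small that $G(s_0+1)>G(s_0)$. This is possible because $h$ has no local maximum in $U$, so that $\ell(s_0+1)>\ell(s_0)$. Then $G(s)\ge G(s_0+1)$ for $s\geq s_0+1$. Since $y\to\frac12$ exponentially fast, $\psi=s/8+O(1)$. Therefore
$$\mathcal H_U(s)\ge ce^{s/8}.\tag{10}$$

*Step 3: almost concavity.* Define $g>0$ by $\ell=\frac s4-(n-1)\log g$. For a smooth function $\gamma>0$, take $\psi=\frac s4-(n-1)\log\gamma$ and put $t=\gamma'/\gamma$. Then $y=1-4(n-1)t$, and (9) becomes
$$4(s+4h^2)\frac{\gamma''}\gamma\le\big(st-\tfrac12\big)(4nt-1).$$
By (10) and $y(s)\geq0$, at every local minimum of $g/\gamma$ we have
$$t\le\tfrac14,\qquad\frac{\gamma''}\gamma\le Cse^{-s/4}(1+t^2),\tag{11}$$
with $C$ independent of $\gamma$.

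*Step 4: the first limit.* On $(s_1,\infty)$, take
$$\gamma=s-s_1+e^{-s/8}-e^{-s_1/8}.$$
Then $0<\gamma\le s$, $t>0$ and $\gamma''/\gamma\ge e^{-s/8}/(64s)$. For large $s_1$ this is incompatible with (11), so $g/\gamma$ has no local minimum. As $g/\gamma\to\infty$ when $s\downarrow s_1$, it is non-increasing. Hence $g/s$ has a finite limit. Since $s^{n-1}e^{-s/4}\mathcal H_U=(s/g)^{n-1}$, the first assertion follows.

*Step 5: the second limit.* On $(s_1,R)$, take
$$\gamma=(1-s/R)^2\exp(8e^{-s/8}).$$
Then $t=-\frac2{R-s}-e^{-s/8}$, and
$$\gamma''/\gamma=t'+t^2\ge\tfrac12t^2+\tfrac18e^{-s/8}.$$
For large $s_1$, independent of $R$, this is again incompatible with (11). As $g/\gamma\to\infty$ when $s\uparrow R$, it is non-decreasing. Letting $R\to\infty$, we see that $g\exp(-8e^{-s/8})$ is non-decreasing. So $g$ has a limit in $(0,\infty]$, which is the second assertion. $\square$

Taking $U=\{h>0\}$ proves (1), and with it the rigidity statements of Theorem 1.

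**The examples.** It suffices to treat $m=1$, because $\mathbb R^{n+1}_1\subset\mathbb R^{n+m}_m$. A radial graph $u=u(\tau)$, $\tau=|x|$, is a shrinker when
$$\frac{u''}{1-u'^2}+\frac{n-1}\tau u'=\frac12(\tau u'-u).$$
Take the regular solution with $u(0)=-1$ and $u'(0)=0$, which exists near $0$ by the usual contraction argument. While $|u'|<1$, the equation bounds $(\operatorname{artanh}u')'$ on bounded intervals away from $0$. So the solution is global and space-like. Its graph is a non-linear entire shrinker, with
$$2h=\frac{|\tau u'-u|}{\sqrt{1-u'^2}}.$$

For large $\tau$, Proposition 5 and (3) show that $z\ge c\tau$ and that $z$ is strictly increasing in $\tau$. Thus $h=\mathcal H(z)$ there, and by (1), $1-u'^2$ decays exponentially in $\tau$. It follows that $|u|=\tau+O(1)$ and $z\le C\tau$.

So $\{z=s\}$ is a round sphere of radius at least $s/C$. Since $|\nabla z|\ge4h$, (7) gives
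$$s^{n-1}e^{-s/4}\mathcal H(s)\le C\Phi(s)\le C.$$
The first limit in (1) is therefore finite.

For the second example, take the product of the $n=1$ solution with $\mathbb R^{n-1}$. It has $\mathcal H(s)=ce^{s/4}$. This completes the proof of Theorem 1. $\square$

## 5. Slowly growing eigenfunctions and the proof of Theorem 3

Let $K=\{z\le8n^2\}$. Let $\beta$ be a positive smooth function equal to $\sqrt z-1$ outside $K$. By (3), outside $K$,
$$(\mathcal L+\tfrac12)\beta\le\frac{n-1}{\sqrt z}-\frac12<0,\qquad(\mathcal L+\tfrac12)z\le-\frac z4.\tag{12}$$

Suppose $\mathcal L\phi=-\lambda\phi$ with $\lambda\le\frac12$. By (12), for $\varepsilon\ge0$ the quotient $\phi/(\beta+\varepsilon z)$ has no positive local maximum outside $K$. Letting $\varepsilon\downarrow0$, we get
$$\phi^+=o(z)\quad\Longrightarrow\quad\phi\le C\sqrt{\bar z}.\tag{13}$$

**Lemma 7.** *Let $\phi$ be non-constant, with $\phi=o(z)$ and $\mathcal L\phi=-\lambda\phi$, where $0\le\lambda\le\frac12$. Then $\lambda=\frac12$, $\nabla\phi$ is a constant vector of $\mathbb R^{n+m}_m$, and $\phi$ is unbounded.*

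*Proof.* Put $Z=\bar z(p)+\bar z(q)$. For $\varepsilon>0$, the quotient $(\phi(p)-\phi(q))/(r+\varepsilon Z)$ attains a positive maximum $\kappa_\varepsilon$ off the diagonal. Apply Lemma 4 with $\phi_{1,2}=\pm\phi-\kappa_\varepsilon\varepsilon\bar z$ and $\omega=\kappa_\varepsilon r$. At the maximum point,
$$(\tfrac12-\lambda)r+(1-\lambda)\varepsilon Z\le\varepsilon(4n+2c_0).$$
So this point lies in a fixed compact set, on which $|\phi(p)-\phi(q)|\le Cr$. Thus $\kappa_\varepsilon\le C$. Letting $\varepsilon\to0$ gives $|\phi(p)-\phi(q)|\le Cr$ everywhere, and hence $|\nabla\phi|\le C$.

By (5) and Bochner's formula,
$$\tfrac12\mathcal L|\nabla\phi|^2=|\nabla^2\phi|^2+(\tfrac12-\lambda)|\nabla\phi|^2+|B(\nabla\phi,\cdot)|^2\ge0.$$
Therefore $|\nabla\phi|^2-\varepsilon z$ takes its maximum in $\{z\le2n\}$. Letting $\varepsilon\to0$ shows that $|\nabla\phi|^2$ attains its supremum, so it is a positive constant.

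It follows that $\lambda=\frac12$, $\nabla^2\phi=0$ and $B(\nabla\phi,\cdot)=0$. Hence $\nabla\phi$ is a constant vector. Since $M$ is closed, it contains full lines in this direction, and $\phi$ is unbounded on them. $\square$

By Proposition 5, $F/z$ is bounded at infinity. Let $\Lambda$ be its set of limit points at infinity. Divide the inequality $2\langle p,q\rangle\le z(p)+z(q)$ by $z(q)$, then by $z(p)$, and pass to the limit each time. For $a,b\in\Lambda$ we obtain
$$\langle F,a\rangle\le\tfrac12,\qquad\langle a,b\rangle\le0.\tag{14}$$
Also $\langle a,a\rangle=0$, since $\langle F/z,F/z\rangle=1/z$. Moreover,
$$a\in\Lambda\ \text{ and }\ \inf_M\langle F,a\rangle>-\infty\quad\Longrightarrow\quad a=0.\tag{15}$$
Indeed, $\langle F,a\rangle$ is then bounded, hence constant by Lemma 7. So $a$ is both normal and null, and must vanish.

**Proof of Theorem 3.** The limit formula follows from (8) and $|\nabla z|^2=4z+16h^2$. Condition 1 clearly implies the other three. Since $z=(|x|-|u|)(|x|+|u|)$, condition 3 is equivalent to $|F|_E=o(z)$, that is, to $\Lambda=\{0\}$.

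*4 implies 3.* If $M=-M$, then $\Lambda=-\Lambda$. Now (14) and (15) give $\Lambda=\{0\}$.

*3 implies 1.* By Lemma 7, $v^T=\nabla\langle F,v\rangle$ is constant for every $v$. So the tangent plane is constant and $H\equiv0$.

*2 implies 3.* If $\Phi=0$, then $\Phi(s)=\int_{\{z>s\}}(z-2n)\rho$ is integrable over $(0,\infty)$. By (8), $\int|\nabla z|^2\rho<\infty$. Define
$$\mathcal Q(\xi)=\int_M\big(|\nabla\xi|^2-\tfrac12\xi^2\big)\rho.$$

Given $v$, choose $C$ with $\langle F,v\rangle<C\beta$ on $K$, and put $\phi=(\langle F,v\rangle-C\beta)^+$. Then $\phi$ vanishes near $K$, and $\phi=O(z)$. Let $\eta$ equal $1$ for $z\le R$, $2-z/R$ for $R\le z\le2R$, and $0$ beyond.

Testing $(\mathcal L+\frac12)(\langle F,v\rangle-C\beta)\ge0$ with $\eta^2\phi$ gives $\mathcal Q(\eta\phi)\le\int\phi^2|\nabla\eta|^2\rho$. Testing $\mathcal Lz\le-\frac34z$ with $(\eta\phi)^2/z$ gives $\mathcal Q(\eta\phi)\ge\frac14\int\eta^2\phi^2\rho$. Hence
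$$\int\eta^2\phi^2\rho\le C\int_{\{R\le z\le2R\}}|\nabla z|^2\rho\longrightarrow0\qquad(R\to\infty).$$
So $\phi=0$. As $v$ is arbitrary, $|F|_E=O(\sqrt{\bar z})$. $\square$

*Remark.* For non-linear $M$ we now have $\Phi>0$, so (8) gives $\int_{\{s-1\le z\le s\}}h^2\ge ce^{s/4}$ for large $s$. The volume bound and Cauchy–Schwarz yield
$$\int_{\{z\le s\}}h^4\rho\ge cs^{-n}e^{s/4}.$$
This improves the rate $1/(4\sqrt n)$ of [QS] to $1/4$.

## 6. Proof of Theorem 2

The case $n=1$ was settled at the start of the proof of Proposition 6. The other two cases use the following lemma.

**Lemma 8.** *For every space-like linear $n$-plane $P$, there is $v\in P^\perp\setminus\{0\}$ with $\langle F,v\rangle\le C\sqrt{\bar z}$.*

*Proof.* Suppose the projections of the elements of $\Lambda$ generate all of $P^\perp$ as a convex cone. Represent a non-zero vector and its negative, and add the two representations. This gives $a_1,\dots,a_k\in\Lambda\setminus\{0\}$ and $t_i>0$ with $b=\sum t_ia_i\in P$.

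By (14), $\langle b,b\rangle\le0$, so $b=0$. Then $t_1\langle F,a_1\rangle=-\sum_{i\ge2}t_i\langle F,a_i\rangle$ is bounded below, contradicting (15).

So the cone lies in a closed half-space of $P^\perp$. That is, some $v\in P^\perp\setminus\{0\}$ has $\langle v,a\rangle\le0$ for all $a\in\Lambda$. Then $\langle F,v\rangle^+=o(z)$, and (13) applies. $\square$

### 6.1. Hypersurfaces

Let $m=1$ and $n\ge2$. By Lemma 8, after possibly replacing $u$ by $-u$, we have
$$u\ge-C\sqrt{\bar z}.\tag{16}$$
Declare $e_0=(0,1)$ future-directed. Let $U$ be the set where $H$ is non-zero and past-directed. It is a union of components of $\{h>0\}$.

We show that $h$ grows at most linearly in $z$ on $U$. The argument uses a Lorentzian distance cut-off, in the spirit of the gradient estimates of Cheng–Yau and Bartnik.

For $T\ge1+|u(0)|$, put
$$Y=Te_0-F,\qquad\zeta=-\langle Y,Y\rangle=(T-u)^2-|x|^2=T^2-2Tu-z.$$
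Constants below are independent of $T$. On $\{\zeta\ge0\}$, (16) gives $\bar z\le CT^2$, so this set is compact. Since $u<T+|x|$, we have $T-u\ge|x|$ there. Thus on $\{\zeta>0\}$ the vector $Y$ is future time-like, and
$$|u|\le CT,\qquad\zeta\le CT^2,\qquad|\mathcal L\zeta|=|Tu+z-2n|\le CT^2.$$
On $U\cap\{\zeta>0\}$, the reverse Cauchy–Schwarz inequality gives $\langle\nu,Y\rangle\ge\sqrt\zeta$. Hence
$$\langle F^T,Y^T\rangle=-Tu-z+2h\langle\nu,Y\rangle\ge2h\sqrt\zeta-CT^2.\tag{17}$$

If $U\cap\{\zeta>0\}$ is non-empty, then $\zeta^{2n}h$ attains a maximum on it. We claim that $\zeta h^2\le C_1T^4$ at the maximum point, for a sufficiently large constant $C_1$.

Suppose not. Then $z\le2h^2/n$ at that point, and $\langle F^T,Y^T\rangle>0$ by (17). The first derivative condition is
$$\nabla\log h=-2n\nabla\log\zeta=-4nY^T/\zeta.$$
So (6) gives $A_{11}<0$ for $e_1=F^T/|F^T|$. Since $\operatorname{tr}A>0$, we have $\sum_{i\ge2}A_{ii}>|A_{11}|$. Therefore
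$$|A|^2\ge\frac n{n-1}A_{11}^2+2\sum_{i\ge2}A_{1i}^2\ge\frac n{n-1}|Ae_1|^2.$$
It follows that
$$|\nabla\log h|^2=\frac{z+4h^2}{4h^2}|Ae_1|^2\le\Big(1+\frac1{2n}\Big)\Big(1-\frac1n\Big)|A|^2.$$
The second derivative condition and (6) now give
$$0\ge|A|^2-\Big(1+\frac1{2n}\Big)|\nabla\log h|^2+2n\frac{\mathcal L\zeta}\zeta\ge\frac3{4n^2}|A|^2-\frac{CT^2}\zeta.$$
As $|A|^2\ge h^2/n$, we get $\zeta h^2\le CT^2$. This is a contradiction for large $C_1$, and the claim follows.

Hence $\zeta^{2n}h\le CT^{4n+1}$ on $U\cap\{\zeta>0\}$. For large $s$ we have $|u|\le Cs$ on $\{z\le s\}$, by Proposition 5. Taking $T$ to be a large fixed multiple of $s$ makes $\zeta\ge T^2/2$ there. So $h\le Cs$ on $U\cap\{z\le s\}$, and Proposition 6 forces $U=\emptyset$.

Thus the scalar mean curvature $H_0$ with respect to the future unit normal is non-negative. By (4), $\mathcal LH_0=(\frac12+|B|^2)H_0$. If $H_0$ vanishes at one point, the strong maximum principle gives $H_0\equiv0$, and $M$ is linear. $\square$

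### 6.2. Surfaces

Let $\mathcal W$ be the completion of $C_c^\infty(M)$ in the norm $\big(\int(|\nabla\xi|^2+\xi^2)\rho\big)^{1/2}$. Let $\eta_R$ equal $1$ for $z\le R$, $2-\log z/\log R$ for $R\le z\le R^2$, and $0$ beyond. By (8),
$$\int\bar z\,|\nabla\eta_R|^2\rho\le\frac C{\log R}.\tag{18}$$
In particular, $1\in\mathcal W$.

**Lemma 9.** *If $\xi\in\mathcal W$ and $\int\xi\rho=0$, then $\mathcal Q(\xi)\ge0$. Equality implies $\mathcal L\xi=-\frac12\xi$.*

*Proof.* Suppose $\mathcal Q(\xi)<0$. Then $\mathcal Q$ is negative definite on the span of $1$ and $\xi$, and hence on a two-dimensional subspace of $C_c^\infty(M)$. So the second Dirichlet eigenvalues of $-\mathcal L$ on $\{|x|<j\}$ decrease to some $\lambda\in[0,\frac12)$.

Normalize corresponding eigenfunctions by $\max|\phi_j|/\beta=1$. Each $\phi_j$ changes sign. By (12), for large $j$ both the positive maximum and the negative minimum of $\phi_j/\beta$ are attained in $K$. In particular, $\phi_j$ has a zero in a fixed coordinate ball containing $K$.

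A subsequence therefore converges locally smoothly to a solution of $\mathcal L\phi=-\lambda\phi$ which is not identically zero, has a zero, and satisfies $|\phi|\le\beta$. This contradicts Lemma 7.

In the equality case, $\xi$ is $\mathcal Q$-orthogonal to all mean-zero elements of $\mathcal W$, and also to $1$. So it solves the equation weakly, and hence smoothly. $\square$

Now let $n=2$ and $H(p)=0$. Then $F(p)\in P:=T_pM$. The linear span of $M$ has the form $P\oplus N$ with $N\subset P^\perp$. If $N=0$, we are done.

Otherwise, apply Lemma 8 in the ambient space $P\oplus N$. We obtain a function $f=\langle F,v\rangle\not\equiv0$ with
$$\mathcal Lf=-\tfrac12f,\qquad f(p)=0,\qquad\nabla f(p)=0,\qquad f\le C\sqrt{\bar z}.$$
By unique continuation and the local structure theorem for nodal sets in two dimensions [HW], a small disc about $p$ is cut by $\{f=0\}$ into at least four sectors, on which the sign of $f$ alternates.

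We claim that there are distinct components $D_1,D_2$ of $\{f\ne0\}$ on which $|f|\le C\sqrt{\bar z}$, and whose union misses a non-empty open set. There are two cases.

- If two positive sectors lie in different components, take those two components. Their union misses the negative sectors.
- Otherwise, two positive sectors lie in one component $D_1$. Choose a Jordan curve in $D_1\cup\{p\}$ that leaves $p$ through one of them and returns through the other. There is a negative sector on each side of this curve. Since $M\cong\mathbb R^2$, the component $D_2$ containing the inner one is relatively compact. The outer one misses $D_1\cup D_2$.

This proves the claim.

Put $f_i=f\mathbf 1_{D_i}$. These functions are locally Lipschitz and lie in $L^2(\rho)$. Testing the equation with $\eta_R^2f_i$ and using (18), we get
$$\mathcal Q(\eta_Rf_i)=\int f_i^2|\nabla\eta_R|^2\rho\longrightarrow0.$$
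Hence $f_i\in\mathcal W$ and $\mathcal Q(f_i)\le0$.

Choose a non-zero linear combination $\xi$ of $f_1$ and $f_2$ with $\int\xi\rho=0$. Since $D_1\cap D_2=\emptyset$, we have $\mathcal Q(\xi)\le0$. By Lemma 9, $\mathcal L\xi=-\frac12\xi$. But $\xi$ vanishes on an open set, which contradicts unique continuation. So $N=0$ and $M$ is linear.

Finally, if $0\in M$, then $H=-\frac12F^N$ vanishes at the origin. This completes the proof of Theorem 2. $\square$

## References

[An] B. Andrews, *Moduli of continuity, isoperimetric profiles, and multi-point estimates in geometric heat equations*, Surveys in Differential Geometry 19.

[CQ] Q. Chen, H. Qiu, *Rigidity of self-shrinkers and translating solitons of mean curvature flows*, Adv. Math. 294 (2016), 517–531.

[DW] Q. Ding, Z. Wang, *On the self-shrinking systems in arbitrary codimension spaces*, arXiv:1012.0429.

[DX] Q. Ding, Y. L. Xin, *The rigidity theorems for Lagrangian self-shrinkers*, J. Reine Angew. Math. 692 (2014), 109–123.

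[Ha] H. P. Halldorsson, *Self-similar solutions to the mean curvature flow in the Minkowski plane $\mathbf R^{1,1}$*, arXiv:1212.0276.

[HOW] R. Huang, Q. Ou, W. Wang, *On the entire self-shrinking solutions to Lagrangian mean curvature flow II*, arXiv:1904.07713.

[HW] P. Hartman, A. Wintner, *On the local behavior of solutions of non-parabolic partial differential equations*, Amer. J. Math. 75 (1953), 449–476.

[JX] J. Jost, Y. L. Xin, *Some aspects of the global geometry of entire space-like submanifolds*, arXiv:math/0110239.

[LTW] F. Labourie, J. Toulisse, M. Wolf, *Plateau problems for maximal surfaces in pseudo-hyperbolic spaces*, arXiv:2006.12190.

[LX] H. Liu, Y. L. Xin, *Some results on space-like self-shrinkers*, arXiv:1211.2876.

[QS] H. Qiu, L. Sun, *Rigidity theorems of spacelike entire self-shrinking graphs in the pseudo-Euclidean space*, arXiv:1910.08059.
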